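# Chiral symmetry of massive quarks in a gluon field: Exact results on the null plane

Claude

*Autonomous unpublished manuscript*

For free quarks of equal mass, the chiral charges measured on a null plane are conserved even when the mass is not zero (Mustaki, 1994). We determine what becomes of this symmetry in a prescribed gluon field of arbitrary strength and shape. The axial current is rewritten without the inverse longitudinal derivative, so that its divergence becomes a bounded operator. We obtain the following results: 1) a chiral charge is conserved if and only if its flavor matrix commutes with the masses, $F^{+1}=F^{+2}=0$, and the boundary term at longitudinal infinity vanishes; 2) the fraction of a right-handed state that turns left-handed is at most $\sin^2(\Phi/m)$ for $\Phi\le\pi m/2$, where $\Phi$ is the $x^-$-integral of the largest value of $F^{+\perp}$, and this bound is optimal for every $\Phi/m$; 3) the breaking can survive the chiral limit, where it is given exactly by zero modes of the transverse Dirac operator; 4) the boundary term vanishes under a condition on the electric field alone, which is sharp for uniform longitudinal fields. The gluon field is classical throughout, and no expansion in the coupling is made.

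**CONTENTS**

I. Introduction
II. Quarks in a Gluon Field: A. Generalities; B. Chiral Symmetries; C. Flavor Symmetries; D. Conclusions
III. Breaking of Chiral Symmetry: A. Explicit Breaking; B. The Chiral Limit
IV. Summary and Outlook
Appendix: Boundary Term for Massive-Quark Number
References

## I. INTRODUCTION

Does a quark mass break chiral symmetry? The answer depends on the surface over which the charge is measured. At equal times it does. On a null plane, Mustaki (1994) showed that free quarks of equal mass have a conserved $SU(3)\otimes SU(3)$ algebra of charges. He constructed the corresponding axial current, which differs from the usual one, and checked that no free-fermion number is lost at longitudinal infinity. He also observed that the quark-gluon vertex spoils the symmetry.

Later authors studied this breaking. Itakura and Maedan (2000) treated a Yukawa model. Wu and Zhang (2004) computed the divergence of the null-plane axial current in QCD, and found it proportional to the quark mass. Tsujimaru and Yamawaki (1998) and Beane (2013) argued that spontaneous breaking requires singular matrix elements, which compensate this factor of the mass.

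Several questions remain:

- The known divergence contains the unbounded operator $1/\partial_-$. How large can the breaking be?
- Null-plane helicity is conserved in plane waves (Ilderton *et al.*, 2020), and conserved spin operators are known in other solvable fields (Bagrov and Gitman, 1990). What is the complete class of fields that preserve the symmetry?
- Can a breaking that survives the limit $m\to0$ be computed from the quark and gluon fields, without assuming a pion?
- For the free Dirac equation, the whole charge crosses every maximal achronal surface (Castrigiano *et al.*, 2026). In a uniform electric field, part of it escapes the null plane (Tomaras *et al.*, 2000). Where is the dividing line?

We address these questions for a prescribed gluon field. The main idea is to solve for the transformation of the dependent spinor component by inverting a *transverse* operator, which has a gap, instead of $\partial_-$, which has none. To our knowledge the four numbered results below are new.

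In part II we construct the current and classify the conserved charges. In part III we bound the breaking and compute its chiral limit. Part IV is a summary, and the boundary term is treated in the Appendix.

## II. QUARKS IN A GLUON FIELD

### A. Generalities

We use $x^\pm=(t\pm z)/\sqrt2$, $\beta=\gamma^0$, $\alpha^j=\gamma^0\gamma^j$, $\Sigma_j=\gamma_5\alpha^j$, and $\psi_\pm=\Lambda_\pm\psi$ with $\Lambda_\pm=(1\pm\alpha^3)/2$. The potential $A_\mu$ is any smooth Hermitian color matrix, with the coupling absorbed:
$$D_\mu=\partial_\mu+iA_\mu,\qquad [D_\mu,D_\nu]=iF_{\mu\nu}.$$
It need not decay or solve the Yang-Mills equations. Note that $F_{-j}=-F^{+j}$ for $j=1,2$. Abelian examples are embedded through the color generator ${\rm diag}(1,-1,0)$, with the quark in the first color.

Consider first one flavor. The Dirac equation reads
$$i\sqrt2\,D_+\psi_+=M\psi_-,\qquad i\sqrt2\,D_-\psi_-=M\psi_+,\tag{1}$$
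$$M=h+\beta m,\qquad h=-i(\alpha^1D_1+\alpha^2D_2).$$
This is a linear symmetric hyperbolic system. Smooth data of compact support therefore give a unique smooth solution, which spreads at most at the speed of light and depends smoothly on $m$. We call such a solution a *packet*. The charge $Q=\int d^3x\,|\psi|^2$ is conserved, so the evolution $U(t)$ extends to a unitary operator on $L^2$. We identify a solution with its data at $t=0$.

Let $\langle\ ,\ \rangle_\perp$ be the scalar product over ${\bf x}_\perp$ at fixed $x^\pm$. The densities $n^\pm=\sqrt2\,\|\psi_\pm\|_\perp^2$ are nonnegative and obey
$$\partial_+n^++\partial_-n^-=0.\tag{2}$$
It follows that the flux through any curve with $|dt|\le|dz|$ is at most $Q$. (Flatten the curve beyond $|t|=t_0$. The total flux is then $Q$, and every piece contributes with the same sign.)

On the plane $x^+=a$ we define
$$\tilde Q(a)=\int dx^-\,n^+,\qquad \tilde Q_5(a)=\sqrt2\int dx^-\,\langle\psi_+,\gamma_5\psi_+\rangle_\perp,\qquad \tilde Q_{R,L}=\frac{\tilde Q\pm\tilde Q_5}{2}.\tag{3}$$
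These quadratic forms are bounded by $Q$, so they extend to all $L^2$ solutions. We use the same symbols for the associated operators. They are the one-particle operators whose second quantization gives the usual bilinear charges.

Let $\Pi_a(t)=U(t)^\dagger\,\theta(a-x^+)\,U(t)$ be the projection that measures the charge which has not crossed the plane by time $t$. The flux between two times is $\Pi_a(t_1)-\Pi_a(t_2)\ge0$. These projections therefore decrease with $t$ and have strong limits, and
$$\tilde Q(a)=\Pi_a(-\infty)-\Pi_a(+\infty)\equiv1-B(a).\tag{4}$$
The *boundary term* $B(a)$ is thus itself a projection. Also, the integral of the flux over a range of $a$ equals $\sqrt2\int d^4x\,|\psi_+|^2$ over the region swept out. This holds for packets, and extends to $L^2$ solutions by continuity on bounded ranges of $a$ and $t$.

We shall use the following estimate three times. Let $\xi$ be smooth and compactly supported on $t_1\le t\le t_2$, and suppose that it solves Eq. (1) up to a residual $r$. Put $\rho=\int dt\,\|r\|$, and let $\psi$ be the packet equal to $\xi$ at $t_1$. Suppose that $\xi$ lies before some null plane at $t_1$ and after it at $t_2$. Then, with $\xi$ set to zero at other times,
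$$\text{flux of }(\psi-\xi)\text{ through the whole plane}\ \le\ 3\rho^2.\tag{5}$$
Indeed $\|\psi-\xi\|\le\rho$ by Duhamel's formula, so the continuity equation with source bounds the flux between $t_1$ and $t_2$ by $2\rho^2$. The later flux is at most the charge left behind at $t_2$, which is at most $\rho^2$. The earlier flux is zero.

### B. Chiral Symmetries

Let $m>0$. At fixed $x^\pm$, the operator $h$ is essentially self-adjoint on smooth functions of compact support. This is true of any symmetric first-order operator with smooth coefficients and bounded propagation speed on a complete manifold (Chernoff, 1973). Since $h$ anticommutes with $\beta$,
$$M^2=h^2+m^2,\qquad \|M^{-1}\|\le1/m.\tag{6}$$
Because of the common core, $M^{-1}$ is strongly continuous in $x^\pm$.

The matrix $\gamma_5$ commutes with $h$ and with $M^2$. We define
$$K\equiv M^{-1}\gamma_5M=\gamma_5+2m\,M^{-1}\gamma_5\beta=\gamma_5\,\frac{h^2-m^2+2m\,h\beta}{h^2+m^2}.\tag{7}$$
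This operator is self-adjoint, commutes with $\Lambda_\pm$, and satisfies $K^2=1$ and $KM=M\gamma_5$. We take as generator of chiral transformations
$$\Gamma=\Lambda_+\gamma_5+\Lambda_-K,\qquad\Gamma^2=1.\tag{8}$$
It is gauge covariant and local in $t$ and $z$.

For free waves $M^{-1}\psi_-=(i\sqrt2\,\partial_-)^{-1}\psi_+$, and $\Gamma$ reduces to Mustaki's transformation. One can also write $K$ as $-\gamma_5$ conjugated by $(m+\beta h)/\sqrt{m^2+h^2}$. For free quarks this is the square of the transverse rotation of Melosh (1974). Such rotations with covariant derivatives go back to Case (1954).

The axial densities are
$$n_5^+=\sqrt2\,\langle\psi_+,\gamma_5\psi_+\rangle_\perp,\qquad n_5^-=\sqrt2\,\langle\psi_-,K\psi_-\rangle_\perp,\qquad |n_5^\pm|\le n^\pm.\tag{9}$$
To find their divergence, put
$${\cal F}=[D_-,M]=\alpha^1F_{-1}+\alpha^2F_{-2},$$
and suppose that ${\cal F}$ is bounded in ${\bf x}_\perp$, locally uniformly in $x^\pm$.

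In the gauge $A_-=0$, the operator $M$ changes along $x^-$ by bounded operators. Hence $\partial_-M^{-1}=-M^{-1}{\cal F}M^{-1}$ strongly. As $\gamma_5\beta$ anticommutes with $M$,
$$K'\equiv[D_-,K]=2m\,M^{-1}{\cal F}\gamma_5\beta\,M^{-1},\qquad\|K'\|\le\frac2m\sup_{{\bf x}_\perp}\|{\cal F}\|.\tag{10}$$
Equation (1) gives, for a packet,
$$\partial_+n_5^+=2\,{\rm Im}\langle\psi_+,\gamma_5M\psi_-\rangle_\perp,$$
$$\partial_-n_5^-=2\,{\rm Im}\langle\psi_-,KM\psi_+\rangle_\perp+\sqrt2\,\langle\psi_-,K'\psi_-\rangle_\perp.$$
The two imaginary parts cancel because $KM=M\gamma_5$. We are left with
$$\partial_+n_5^++\partial_-n_5^-=\sqrt2\,\langle\psi_-,K'\psi_-\rangle_\perp.\tag{11}$$
All terms are continuous, so this identity can be integrated over polygons in the $(x^+,x^-)$ plane. It requires no prescription for $1/\partial_-$.

### C. Flavor Symmetries

Now let $m$ be a diagonal flavor matrix with positive entries. For a Hermitian flavor matrix $T\ne0$, define $\tilde Q_5^T(a)$ by replacing $\gamma_5$ with $\gamma_5T$ in Eq. (3).

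**Result 1.** *In any smooth gluon field, the operator $\tilde Q_5^T(a)$ is independent of $a$ if and only if*

1. *$[T,m]=0$;*
2. *$F_{-1}=F_{-2}=0$ everywhere;*
3. *$B(a)T=0$ for every $a$.*

*Under the first two conditions alone, $\Gamma T$ maps solutions to solutions.*

Assume first conditions 1 and 2. The right-hand side of Eq. (11) vanishes. Integrating between two times gives $U(t)^\dagger\Gamma(t)U(t)=\Gamma(0)$, which is the last assertion, since $T$ commutes with $U(t)$.

Furthermore, $\Gamma(t)$ commutes with functions of $z$, so $\Gamma\equiv\Gamma(0)$ commutes with every $\Pi_a(t)$. Integrate Eq. (11) over $x^+<a$, $|t|<t_0$, and let $t_0\to\infty$. This gives
$$\tilde Q_5^T(a)=[1-B(a)]\,\Gamma T.\tag{12}$$
Condition 3 therefore implies conservation.

Conversely, if the operator in Eq. (12) is constant, so is $B(a)T$. A solution in the range of $B(0)T$ then has zero flux through every plane $x^+=a$, and hence $\psi_+=0$ almost everywhere. Equation (1) gives $M\psi_-=0$, and Eq. (6) gives $\psi=0$. Thus condition 3 is necessary once the other two hold.

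It remains to show that conservation forces conditions 1 and 2. We use packets of large longitudinal momentum $k$, constructed by geometrical optics (Lax, 1957). Put
$$G_1=\tfrac12M^2,\qquad G_2=-\tfrac12M\,iD_-M.$$
Choose any smooth $u_0=\Lambda_+u_0$ of compact support on $x^+=a$, and solve the transport equations
$$iD_+u_0=0,\qquad iD_+u_1=G_1u_0,\qquad iD_+u_2=G_1u_1+G_2u_0,$$
with $u_1=u_2=0$ on that plane. Set $u=u_0+u_1/k+u_2/k^2$ and
$$\xi_+=e^{-ikx^-}u,\qquad \xi_-=\frac{e^{-ikx^-}}{\sqrt2}\sum_{n=0}^2\frac{(-iD_-)^n}{k^{n+1}}Mu.\tag{13}$$
The support in $(x^-,{\bf x}_\perp)$ stays in a fixed compact set. Substitution shows that $\xi$ solves Eq. (1) up to $O(k^{-3})$ on any bounded time interval.

Let $X=\gamma_5T$. By Eq. (5) there is a packet for which
$$\tilde Q_5^T(b)-\tilde Q_5^T(a)=\sqrt2\int_a^bdx^+\!\int dx^-\,\Big\langle u,\ i\Big[\frac{G_1}{k}+\frac{G_2}{k^2},X\Big]u\Big\rangle_\perp+O(k^{-3}).\tag{14}$$
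If the charge is conserved, the leading coefficient must vanish for all $b$ and $u_0$. Differentiate it in $b$ at $b=a$. Since $[G_1,X]=\frac12\gamma_5[m^2,T]$, we obtain $[m^2,T]=0$, which is condition 1.

The $G_1$ term now drops out altogether. From $M\,iD_-M=M^2iD_-+iM{\cal F}$ one finds
$$i[G_2,X]=mT\,{\cal F}\gamma_5\beta.$$
By the same argument, this matrix vanishes on the range of $\Lambda_+$ at every point. On that range $\alpha^1\gamma_5\beta$ and $\alpha^2\gamma_5\beta$ are anticommuting involutions, hence linearly independent. As $mT\ne0$, condition 2 follows. This completes the proof.

### D. Conclusions

- For equal masses and $F_{-1}=F_{-2}=0$, the operators $\lambda^\alpha/2$ and $\Gamma\lambda^\alpha/2$ generate an exact $SU(3)\otimes SU(3)$ symmetry of the massive Dirac equation. The other four components of $F_{\mu\nu}$ may be arbitrarily strong, inhomogeneous and noncommuting.
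- Condition 2 says that the direction of $\partial_-$ is a principal null direction of the field. Every uniform Abelian field has such a direction, and so admits this symmetry for a suitably oriented plane.
- The null-plane charges are the generators of this symmetry exactly when the boundary term vanishes. The Appendix gives a criterion for this.

## III. BREAKING OF CHIRAL SYMMETRY

### A. Explicit Breaking

We return to one flavor of mass $m>0$. For two planes $a<b$, define
$$f(x^-)=\sup_{a\le x^+\le b,\ {\bf x}_\perp}\|{\cal F}\|,\qquad\Phi=\int dx^-f(x^-).\tag{15}$$
We assume that $f$ is locally bounded. The quantity $\Phi$ is invariant under gauge transformations and longitudinal boosts. For an Abelian field, $\|{\cal F}\|=(F_{-1}^2+F_{-2}^2)^{1/2}$.

**Result 2.** *Every solution with $Q=1$ satisfies*
$$\arcsin\sqrt{\tilde Q_L(b)}\ \le\ \arccos\sqrt{\tilde Q_R(a)}+\frac{\Phi}{m},\tag{16}$$
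*and likewise with $R$ and $L$ exchanged. In particular, if $\tilde Q_R(a)=1$ and $\Phi\le\pi m/2$, then*
$$\tilde Q_L(b)\le\sin^2(\Phi/m).$$
*The bound is optimal for every value of $\Phi/m$ in $(0,\pi/2]$.*

Nothing is assumed about the boundary term, the momenta in the state, the gradients of the field, or its other components.

By continuity it suffices to consider packets. Put $n^\pm_{R,L}=(n^\pm\pm n_5^\pm)/2\ge0$, where the sign between the two terms is plus for $R$ and minus for $L$. We interpolate between the two planes with a step at $x^-=\sigma$. The left-handed flux through this step is
$$L(\sigma)=\int_{-\infty}^\sigma dx^-\,n_L^+(b,x^-)+\int_a^bdx^+\,n_L^-(x^+,\sigma)+\int_\sigma^\infty dx^-\,n_L^+(a,x^-).\tag{17}$$
Define $R(\sigma)$ in the same way. The step has $|dt|\le|dz|$, so $L+R\le1$. Equations (2) and (11) give
$$\frac{dL}{d\sigma}=-\frac1{\sqrt2}\int_a^bdx^+\,\langle\psi_-,K'\psi_-\rangle_\perp.$$

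Since $K^2=1$, the derivative $K'$ anticommutes with $K$. It therefore connects only the two different eigenspaces of $K$. Equation (10) and the Schwarz inequality then yield
$$\Big|\frac{dL}{d\sigma}\Big|\le\frac{2f}{m}\int_a^bdx^+\sqrt{n_L^-n_R^-}\le\frac{2f}{m}\sqrt{L(1-L)}.\tag{18}$$
This has the form of the inequality of Mandelstam and Tamm (1945), with $\sigma$ in place of time. It shows that $\arcsin\sqrt L$ changes by at most $\Phi/m$ between any two values of $\sigma$.

Finally, positivity of the terms in Eq. (17) gives
$$\liminf_{\sigma\to+\infty}L\ge\tilde Q_L(b),\qquad\limsup_{\sigma\to-\infty}L\le1-\tilde Q_R(a).$$
Equation (16) follows.

To see that it cannot be improved, we let a slow quark precess in a weak magnetic field. Fix $0<\varphi\le\pi/2$. For small $\epsilon$, put $a=0$, $b=\sqrt2\,m\varphi/\epsilon$ and $\delta=\epsilon^{-3/4}$. Take as the only nonzero potential
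$$A_1=\frac{\epsilon}{\sqrt2}\,[g(x^+)-g(x^-)].$$
Here $0\le g'\le1$, $g(s)=s$ on $[-2\delta,b+2\delta]$, and $g'=0$ beyond a further unit distance. Then $\Phi/m\to\varphi$ as $\epsilon\to0$.

In the cylinder $|{\bf x}|\le\delta/2$, $-\delta\le t\le\sqrt2\,b+\delta$, we have $A_1=\epsilon z$. There the operator $H_0=-i\sum_{j=1}^3\alpha^jD_j$ satisfies $H_0^2=-{\bf D}^2+\epsilon\Sigma_2$.

Let $v$ be the normalized function proportional to $e^{-\epsilon z^2/2}\chi({\bf x}/\delta)$, where $\chi$ is smooth, supported in $|{\bf x}|<1/2$, and equal to one near the origin. Then
$$\|({\bf D}^2+\epsilon)v\|=O(\epsilon^{1/2}/\delta)=O(\epsilon^{5/4}).$$
With a unit spinor $s$ satisfying $\beta s=\Sigma_3s=s$, set
$$W=\frac{\epsilon(1+\Sigma_2)}{2m},\qquad u=v\,e^{-i(m+W)t}s,\qquad\xi=u+\frac{H_0u}{2m}.\tag{19}$$
The residual of $\xi$ in the Dirac equation is
$$\frac{({\bf D}^2+\epsilon)u+H_0Wu}{2m}=O(\epsilon^{5/4}),$$
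where we used that $H_0$ is $O(\epsilon^{1/2})$ on $v$ times any unit spinor. The time interval has length $O(1/\epsilon)$, so Eq. (5) applies with $\rho=O(\epsilon^{1/4})$.

On either plane the second term of $\xi$ is $O(\epsilon^{1/2})$, and the spin turns by only $O(\epsilon\delta)$ during the crossing. Moreover $\gamma_5=\Sigma_3$ on the range of $\Lambda_+$. Between the two crossings the spin has turned about the 2-axis through the angle $\sqrt2\,b\epsilon/m=2\varphi$. Hence
$$Q\to1,\qquad\tilde Q_R(a)\to1,\qquad\tilde Q_L(b)\to\sin^2\varphi,$$
and equality is approached in Eq. (16), as claimed.

### B. The Chiral Limit

The breaking term (10) carries a factor $m$, but the two factors $M^{-1}$ can compensate it. Let $P_0(x^+,x^-)$ be the projection onto the square-integrable solutions of $h\omega=0$. The spectral theorem applied to Eq. (7) gives
$$K\to\gamma_5(1-2P_0)\quad\text{strongly as }m\to0.\tag{20}$$
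On transverse zero modes, the limit of null-plane chirality is thus *opposite* to ordinary chirality.

**Result 3.** *Suppose that ${\cal F}=0$ for $a\le x^+\le b$, $|x^-|\ge\sigma$, and that $B(a)=B(b)=0$ for every $m>0$. Fix smooth data of compact support at $t=0$, and let $\psi^0$ be the massless packet with these data. Then*
$$\lim_{m\to0}\,[\tilde Q_5(b)-\tilde Q_5(a)]=2\,[Z(-\sigma)-Z(\sigma)],\tag{21}$$
*where*
$$Z(x^-)=\sqrt2\int_a^bdx^+\,\langle\psi^0_-,\gamma_5P_0\,\psi^0_-\rangle_\perp.$$
*The limit vanishes if $h$ has no zero modes at $x^-=\pm\sigma$. There is a field in which it comes arbitrarily close to the extreme value $-2Q$.*

Fix first $m>0$. The total flux through any step of Sec. III.A is at most $Q$, whereas $\tilde Q(a)=\tilde Q(b)=Q$. Hence $\int_a^bn^-dx^+\to0$ as $x^-\to\pm\infty$. By Eq. (9), the same holds for $n_5^-$. Integrating Eq. (11) over the two regions $|x^-|\ge\sigma$, where it has no source, gives
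$$\tilde Q_5(b)-\tilde Q_5(a)=\int_{-\sigma}^\sigma dx^-\,\big[n_5^+\big]_{x^+=a}^{x^+=b}+\int_a^bdx^+\,\big[n_5^-\big]_{x^-=-\sigma}^{x^-=\sigma}.\tag{22}$$

The right-hand side involves only a compact region of space-time, where the packet converges uniformly to $\psi^0$. We may therefore insert Eq. (20), by dominated convergence. The terms without $P_0$ form the flux of the ordinary axial current of $\psi^0$ out of a closed rectangle, which is zero. The terms with $P_0$ are Eq. (21).

For the example, switch on a magnetic flux tube along $x^-$:
$$A_0=A_3=0,\qquad(A_1,A_2)=\eta(x^-)\,(-\partial_2,\partial_1)\log(1+{\bf x}_\perp^2),\tag{23}$$
where $\eta$ is smooth, zero for $x^-\le-\sigma$, and one for $x^-\ge\sigma$. The longitudinal electric field is zero and the transverse one is bounded. By the Appendix, the boundary term vanishes for every $m>0$.

At $x^-=-\sigma$ the operator $h$ is free, so $P_0=0$. At $x^-=\sigma$, write $h=-i\alpha^1(D_1+i\Sigma_3D_2)$. It annihilates
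$$\omega=\frac{s}{1+{\bf x}_\perp^2},\qquad\Lambda_-s=\gamma_5s=s,$$
which is a zero mode of the kind found by Aharonov and Casher (1979).

Approximate $\omega$ in $L^2$ by a smooth $\omega'$ of compact support with the same spinor. Choose a smooth $g\ne0$ supported in $(a,b)$, and put
$$\xi_-=e^{-ikx^+}g(x^+)\,\omega',\qquad\xi_+=\frac{h\,\xi_-}{\sqrt2\,k}.$$
This solves the massless equation up to $O(1/k)$ on bounded time intervals. Applying Eq. (5) to the plane $x^-=\sigma$ gives a packet with
$$Z(-\sigma)=0,\qquad\frac{Z(\sigma)}{Q}=\frac{\|P_0\omega'\|^2}{\|\omega'\|^2}+O(1/k).$$
The last ratio is as close to one as we wish, which proves the claim.

For equal masses a flavor matrix may be inserted throughout, so the effect is present in the nonsinglet charges as well.

Its origin lies at longitudinal infinity. In the flux tube, $\psi_+=0$, $\psi_-=g(x^+)\omega$ is a massless solution. It moves parallel to the null planes and never crosses them. A quark with any positive mass does cross them eventually, and by Eq. (20) it arrives with reversed chirality.

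Mustaki attributed the nonconservation of the axial charges in the chiral limit to contributions at infinity. Equation (21) exhibits such a contribution explicitly. It concerns a prescribed field, however, and is not a derivation of spontaneous breaking in QCD.

## IV. SUMMARY AND OUTLOOK

The null-plane chiral symmetry of free massive quarks extends to all gluon fields with $F^{+1}=F^{+2}=0$. In no other field are the null-plane axial charges conserved. In general the change of chirality is bounded by the precession of a quark at rest, as in Eq. (16). In the chiral limit, for a field whose components $F^{+j}$ have finite extent in $x^-$, only transverse zero modes can maintain the breaking. All three results rest on the bounded Ward identity (11).

We have not quantized the gluon field. The supremum in Eq. (15) is not available for a fluctuating field, and vacuum terms such as the singlet anomaly lie outside the one-particle operators considered here. It would be interesting to replace that supremum by a gluon correlation function, and to learn whether the average of Eq. (21) over gluon fields is related to pion emission.

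## APPENDIX: BOUNDARY TERM FOR MASSIVE-QUARK NUMBER

For $R>0$, let $e_\parallel(t)$ and $e_\perp(t)$ be the suprema of $\|F_{03}\|$ and $\|\alpha^1F_{01}+\alpha^2F_{02}\|$ over the set $|{\bf x}|\le|t|+R$, $|t+z|\le R$. Put
$$N(t)^2=1+\Big(\int_0^te_\parallel\Big)^2+\Big|\int_0^te_\perp^2\Big|.\tag{A1}$$

**Result 4.** *Let $m>0$. If, for every $R$,*
$$\int_0^\infty\frac{dt}{N^2}=\int_{-\infty}^0\frac{dt}{N^2}=\infty,\tag{A2}$$
*then $B(a)=0$ for all $a$. For a uniform longitudinal electric field $F_{03}=e(t)\ge0$, this condition is also necessary.*

The condition holds, for instance, if $e_\perp$ is bounded and $e_\parallel=O(|t|^{-1/2})$. The magnetic field is unrestricted.

We wish to prove that $\Pi_a(+\infty)=0$. The statement $\Pi_a(-\infty)=1$ then follows from the reflection $\psi(x)\mapsto\gamma_5\psi(-x)$, $A_\mu(x)\mapsto-A_\mu(-x)$.

Use the gauge $A_0=0$, and take a packet with $Q=1$, initially supported in $|{\bf x}|\le R_0$. For $c>0$ put
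$$w=\max(c-t-z,0),\qquad R=\max(c,R_0).$$
On the support of the packet, $w\le\ell\equiv c+R_0$ for $t\ge0$. With all integrals taken over space, define
$$y=\int w|\psi|^2,\quad p=\int_{w>0}|\psi_+|^2,\qquad Y=\int w|\dot\psi|^2,\quad P=\int_{w>0}|\dot\psi_+|^2.$$
The continuity equation gives $\dot y=-2p$. Thus $y$ decreases, and $\int_0^\infty p\,dt\le\ell/2$. Below, $C$ denotes constants independent of $t$.

First, we bound $Y$. The spinor $\dot\psi$ obeys the Dirac equation with source $\alpha^jF_{0j}\psi$. The longitudinal part of this source preserves the two components $\psi_\pm$, and the transverse part exchanges them. Therefore
$$\dot Y\le-2P+2\ell e_\perp\sqrt P+2\sqrt{\ell Y}\,(e_\parallel+e_\perp\sqrt p).\tag{A3}$$
The first two terms together are at most $\ell^2e_\perp^2/2$. Integrating, and applying the Schwarz inequality to $e_\perp\sqrt p$, we find that $Y_*=\max_{[0,t]}Y$ obeys $Y_*\le CN^2+CN\sqrt{Y_*}$. Hence
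$$Y\le CN^2.\tag{A4}$$

Next, we use the mass to control the full density by $\psi_+$. Multiply the Dirac equation by $\psi^\dagger\beta$ and take the real part. This gives the Gordon identity
$$m|\psi|^2=-{\rm Im}(\psi^\dagger\beta\dot\psi)-\tfrac12\,\partial_j(\psi^\dagger S^j\psi),\qquad S^j=-i\beta\alpha^j,$$
from which the potential has disappeared. With $\zeta={\rm Im}(\psi_+^\dagger\beta\psi_-)$, it reads
$$m|\psi|^2=(\partial_t+\partial_z)\zeta-2\,{\rm Im}(\psi_+^\dagger\beta\dot\psi_-)+\text{transverse divergence}.\tag{A5}$$
Integrate against $w$, and put $G=\int w\zeta$, so that $|G|\le y/2$. Then
$$my\le\dot G+2\sqrt p+2\sqrt{\ell pY}\le\dot G+CN\sqrt p.\tag{A6}$$

Divide by $N^2$, integrate in time, and let $I(t)=\int_0^tN^{-2}$. Since $N$ increases from one, an integration by parts bounds the term in $\dot G$ by $y(0)$. Since $y$ decreases,
$$m\,y(t)\,I(t)\le y(0)+C\sqrt{I(t)}.\tag{A7}$$
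By Eq. (A2), $y(t)\to0$. As $c$ is arbitrary and packets are dense, $\Pi_a(+\infty)=0$.

Finally, consider the uniform field, with $A_3=\int_0^te$. By the reflection above, we may suppose that the first integral in Eq. (A2) converges. At fixed momentum the Hamiltonian is $\alpha^3\kappa+M$, where $\kappa=p_3+A_3$ increases to infinity and $M^2=\mu^2\equiv{\bf p}_\perp^2+m^2$.

For large $t$ put $\tan\vartheta=\mu/\kappa$, $J=\alpha^3M/\mu$ and $\phi=e^{\vartheta J/2}\psi$. The matrix $J$ is anti-Hermitian with $J^2=-1$, and
$$i\dot\phi=\sqrt{\kappa^2+\mu^2}\;\alpha^3\phi+\tfrac i2\,\dot\vartheta\,J\phi.\tag{A8}$$
Because $\vartheta$ decreases to zero, $\dot\vartheta$ is integrable. The limit of $\phi$ in the interaction picture can therefore be prescribed, and we choose it in the range of $\Lambda_-$. Then $|\phi_+|\le\vartheta|\psi|/2$, and so
$$|\psi_+|\le\vartheta|\psi|\le\mu|\psi|/\kappa.$$

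Superposing a bounded set of momenta gives a normalized solution with
$$\int da\,\big\langle\psi,[\Pi_a(0)-\Pi_a(+\infty)]\psi\big\rangle=\sqrt2\int_0^\infty dt\int d^3x\,|\psi_+|^2<\infty.\tag{A9}$$
But $\Pi_a(0)\to1$ strongly as $a\to\infty$. Hence $\Pi_a(+\infty)\ne0$ for some $a$, and by translation in $z$ for every $a$. The boundary term is then nonzero, which completes the proof.

## REFERENCES

Aharonov, Y., and A. Casher, 1979, Phys. Rev. A **19**, 2461.

Bagrov, V.G., and D.M. Gitman, 1990, *Exact Solutions of Relativistic Wave Equations* (Kluwer, Dordrecht).

Beane, S.R., 2013, Ann. Phys. **337**, 111, arXiv:1302.1600.

Case, K.M., 1954, Phys. Rev. **95**, 1323.

Castrigiano, D.P.L., C. De Rosa and V. Moretti, 2026, arXiv:2607.21266.

Chernoff, P.R., 1973, J. Funct. Anal. **12**, 401.

Ilderton, A., B. King and S. Tang, 2020, Phys. Rev. D **102**, 076013, arXiv:2008.08578.

Itakura, K., and S. Maedan, 2000, Phys. Rev. D **61**, 045009, arXiv:hep-th/9907071.

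Lax, P.D., 1957, Duke Math. J. **24**, 627.

Mandelstam, L., and I. Tamm, 1945, J. Phys. (USSR) **9**, 249.

Melosh, H.J., 1974, Phys. Rev. D **9**, 1095.

Mustaki, D., 1994, arXiv:hep-ph/9404206.

Tomaras, T.N., N.C. Tsamis and R.P. Woodard, 2000, Phys. Rev. D **62**, 125005, arXiv:hep-ph/0007166.

Tsujimaru, S., and K. Yamawaki, 1998, Phys. Rev. D **57**, 4942.

Wu, M.-H., and W.-M. Zhang, 2004, JHEP **04**, 045, arXiv:hep-ph/0310095.
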